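\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A Short Proof of the Mean-Gauge\\
and Mean-Width Bounds in Isotropic Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\R^n$ be a convex body, symmetric or not, whose uniform
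probability measure has mean zero and identity covariance. We deduce the
optimal estimates
\[
 M(K)\leq C\sqrt{\frac{\log n}{n}}
 \qquad\text{and}\qquad
 M^*(K)\leq C\sqrt{n\log n}
\]
from the slicing theorem by one short argument. They contain the bounds that
Brazitikos and Pandis obtained from the same input, and they recover theorems
of Bizeul--Klartag and of Bizeul without stochastic localization.

An entropy comparison shows that $K$ and its polar each carry a convex barrier
$U$ whose Hessian has at most $U(x)$ large eigenvalues at the point $x$. An
infimal convolution of $m\asymp\log n$ multiples of $U$ and a quadratic then
gives a function with $\Delta F\leq F+n2^{-m}$, and Gr\"onwall's inequality
finishes the proof.
\end{abstract}

\section{Introduction}

Let $K\subset\R^n$, $n\geq2$, be a convex body with $0\in\inte K$. Write
$\norm{x}_K=\inf\{t>0:x\in tK\}$ for its gauge and
$h_K=\norm{\cdot}_{K^\circ}$ for its support function. Their averages over
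$\Sph^{n-1}$ are the mean gauge $M(K)$ and the mean width $M^*(K)$. We shall
work with a standard Gaussian vector $G$ in $\R^n$, for which
\begin{equation}\label{eq:Gaussian}
 \E\norm{G}_K=\E|G|\cdot M(K),
 \qquad
 \E h_K(G)=\E|G|\cdot M^*(K),
 \qquad
 \E|G|\asymp\sqrt n.
\end{equation}
A probability measure is isotropic if it has mean zero and identity
covariance, and $K$ is isotropic if its uniform probability measure $\mu_K$
is. The letter $C$ stands for absolute constants. General background can be
found in \cite{BGVV}.

Let $L_n$ be the least number such that
\begin{equation}\label{eq:Ln}
 \norm{f}_\infty\leq L_n^{\,r}\bigl(\det\Cov(f)\bigr)^{-1/2}
\end{equation}
for all log-concave probability densities $f$ on $\R^r$, $1\leq r\leq n$.
The slicing theorem, proved by Klartag and Lehec \cite{KlartagLehec} on the
basis of work of Guan \cite{Guan}, states that $L_n\leq C$. A short proof has
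since been given by Kipp and E.~Milman \cite{KippMilman}.

Taking the slicing theorem as their input, Brazitikos and Pandis
\cite[Theorems~2.1 and~4.1]{BP} proved that an origin-symmetric isotropic
body satisfies
\begin{equation}\label{eq:BP}
 M(K)\leq C\frac{\log n}{\sqrt n},
 \qquad
 M^*(K)\leq C\sqrt n\,\log n,
\end{equation}
and they indicated the changes needed without symmetry. Our aim is a simpler
proof of \eqref{eq:BP}. Using only textbook facts, we show that every
isotropic convex body satisfies
\begin{equation}\label{eq:main}
 M(K)\leq CL_n\sqrt{\frac{\log n}{n}},
 \qquad
 M^*(K)\leq CL_n\sqrt{n\log n}.
\end{equation}
With the same input $L_n\leq C$, this gives \eqref{eq:BP} with a factor
$\sqrt{\log n}$ to spare, and hence $M(K)M^*(K)\leq C\log n$.

These sharper orders are known, and they are attained by the cube and the
cross-polytope, respectively. For the mean gauge, after earlier work such as
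\cite{GiannopoulosMilman}, the result is due to Bizeul and Klartag
\cite{BizeulKlartag}. For the mean width, E.~Milman \cite{Milman} had reached
the order $\sqrt n\log^2n$, and the optimal bound is due to Bizeul
\cite{Bizeul}. Both optimal bounds rest on two ingredients. One is a
comparison between log-concave and Gaussian vectors proved by stochastic
localization \cite{BizeulKlartag,EldanLehec}. The other is Letwin's variance
inequality for quadratic forms \cite{Letwin}, which contains the thin-shell
theorem and therefore implies slicing \cite{EldanKlartag}. Paouris and Pathak
\cite{PaourisPathak} proved sharp estimates in Bobkov's position. Brazitikos
\cite{Brazitikos} has recently treated both positions by a convex-order
comparison that relies on the resolution of the KLS conjecture. What is new
here is the proof.

To describe it, let $A$ be a convex body with $0\in\inte A$. By a
\emph{barrier} for $A$ we mean a convex $C^2$ function
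$U:\inte A\to[0,\infty)$ that vanishes at $0$ and tends to infinity at
$\partial A$. For a symmetric matrix $B$, let $N_t(B)$ be the number of its
eigenvalues larger than $t$, counted with multiplicity. The whole proof
concerns the condition
\begin{equation}\label{eq:count}
 N_D\bigl(\nabla^2U(x)\bigr)\leq U(x)
 \qquad\text{for all }x\in\inte A.
\end{equation}
In Section~\ref{sec:barrier} we show that it implies
$\E\norm{G}_A\leq4\sqrt{D\log n}$. In Section~\ref{sec:entropy} we verify it,
with $D\asymp L_n^2$, for the logarithmic Laplace transform of an isotropic
log-concave measure and for its Legendre transform. Two choices of the measure
then give barriers for $K$ and for a dilate of $K^\circ$.

Our starting point is \cite{BP}. From it we take the idea of using slicing to
count exceptional eigenvalues, and of adding the counts over dyadic scales to
bound a Laplacian. Half of our Proposition~\ref{prop:tilt} is also a version
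of \cite[Proposition~3.1]{BP}, which we prove again. The simplification comes
from keeping the barrier itself, where \cite{BP} works with homogeneous
functions. Centroid bodies, their comparison with Laplace bodies, reverse
moment inequalities and the curvature of level sets are then not needed, and
the two estimates have the same proof. The gain of $\sqrt{\log n}$ has the
same source: the right-hand side of \eqref{eq:count} is the function itself,
so we obtain a differential inequality, which can be integrated up to a time
of order $\log n$.

\section{Barriers and Gaussian means}\label{sec:barrier}

\begin{proposition}\label{prop:barrier}
If a convex body $A\subset\R^n$, $n\geq2$, has a barrier $U$ satisfying
\eqref{eq:count} for some $D>0$, then
\[
 \E\norm{G}_A\leq4\sqrt{D\log n}.
\]
\end{proposition}

\begin{proof}
Replacing $A$ by $\sqrt D\,A$ and $U$ by $U(\cdot/\sqrt D)$, we may take
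$D=1$. Let $m=\lceil6\log n\rceil$. We shall write $\sqrt m\,G$ as a sum of
$m$ points of $A$ and a small remainder. For $x\in\R^n$, put
\begin{equation}\label{eq:F}
 F(x)=\min\Bigl\{\frac{|y|^2}{2}+\sum_{j=1}^m2^{-j}U(x_j):\
 x=y+x_1+\dots+x_m,\ \ x_j\in\inte A\Bigr\}.
\end{equation}
The minimum is attained because $U$ has compact sublevel sets. The function
$F$ is convex, and $0\leq F(x)\leq|x|^2/2$.

Fix $x$ and a minimizing decomposition of it. We obtain decompositions of
$x\pm v$ by adding $\pm v$ to $y$ or, if $v$ is small, to a single $x_j$.
With the notation $\delta_vf(x)=f(x+v)+f(x-v)-2f(x)$, this gives
\[
 0\leq\delta_vF(x)\leq|v|^2,
 \qquad
 \delta_vF(x)\leq2^{-j}\delta_vU(x_j).
\]
The first pair of inequalities says that $F$ and $|\cdot|^2/2-F$ are both
convex. Hence $F$ has a $1$-Lipschitz gradient and is twice differentiable
almost everywhere. At every such point $x$,
\[
 0\preceq\nabla^2F(x)\preceq\Id_n,
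 \qquad
 \nabla^2F(x)\preceq2^{-j}\nabla^2U(x_j).
\]
By the monotonicity of eigenvalues and \eqref{eq:count},
\begin{equation}\label{eq:count-F}
 N_{2^{-j}}\bigl(\nabla^2F(x)\bigr)
 \leq N_1\bigl(\nabla^2U(x_j)\bigr)\leq U(x_j),
 \qquad j=1,\dots,m.
\end{equation}
Every $\lambda\in[0,1]$ satisfies
\[
 \lambda\leq2^{-m}+\sum_{j=1}^m2^{-j}\mathbf 1_{\{\lambda>2^{-j}\}},
\]
since the right-hand side is $\lambda$ rounded up to one of
$2^{-m},\dots,\frac12,1$. Summing over the eigenvalues of $\nabla^2F(x)$ and
using \eqref{eq:count-F}, we get, for almost every $x$,
\begin{equation}\label{eq:Laplacian}
 \Delta F(x)\leq n2^{-m}+\sum_{j=1}^m2^{-j}U(x_j)\leq n2^{-m}+F(x).
\end{equation}

Let $w(t)=\E F(\sqrt t\,G)$, a continuous function with $w(0)=0$. Since
$\nabla F$ is Lipschitz, Gaussian integration by parts applies, and for $t>0$
\[
 w'(t)=\frac1{2\sqrt t}\,\E\ip{\nabla F(\sqrt t\,G)}{G}
 =\frac12\,\E\,\Delta F(\sqrt t\,G)
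 \leq\frac12\bigl(w(t)+n2^{-m}\bigr).
\]
Thus $e^{-t/2}(w(t)+n2^{-m})$ is non-increasing. As
$\log2-\frac12>\frac16$, it follows that
\begin{equation}\label{eq:small}
 \E F(\sqrt m\,G)=w(m)\leq n2^{-m}e^{m/2}\leq ne^{-m/6}\leq1.
\end{equation}

To pass from $F$ to the gauge, we check that $\sqrt2\,B_2^n\subseteq A$.
Given $\theta\in\Sph^{n-1}$, let $\rho>0$ be the least number with
$U(\rho\theta)=1$. On the segment $[0,\rho\theta)$ we have $U<1$, so
\eqref{eq:count} forces $\nabla^2U\preceq\Id_n$ there. Since $U$ attains its
minimum $0$ at the origin, Taylor's formula gives $1\leq\rho^2/2$, as
required. A minimizing decomposition in \eqref{eq:F} now shows that
\[
 \norm{x}_A\leq m+\norm{y}_A\leq m+\frac{|y|}{\sqrt2}\leq m+\sqrt{F(x)}.
\]
Take $x=\sqrt m\,G$. By \eqref{eq:small} and the Cauchy--Schwarz inequality,
\[
 \E\norm{G}_A\leq\frac{m+1}{\sqrt m}\leq\sqrt{m+3}\leq4\sqrt{\log n}.
 \qedhere
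\]
\end{proof}

\section{Relative entropy and tilted covariances}\label{sec:entropy}

For the rest of the paper,
\[
 D=2\pi e^3L_n^2,
 \qquad\text{so that}\qquad
 4\sqrt D\leq45L_n.
\]
Given an isotropic log-concave probability measure $\mu$ on $\R^n$, set
\[
 \Lambda(\xi)=\log\int e^{\ip{\xi}{z}}\,d\mu(z),
 \qquad
 \Lambda^*(x)=\sup_{\xi\in\R^n}\bigl\{\ip{\xi}{x}-\Lambda(\xi)\bigr\}.
\]
Both functions are convex and lower semicontinuous. We have $\Lambda(0)=0$
and, by Jensen's inequality, $\Lambda\geq0$. Hence also $\Lambda^*\geq0$ and
$\Lambda^*(0)=0$. In the interior of $\{\Lambda<\infty\}$ the function
$\Lambda$ is smooth, and $\nabla\Lambda(\xi)$ and $\nabla^2\Lambda(\xi)\succ0$
are the mean and the covariance of the log-concave probability measure
\[
 d\mu_\xi(z)=e^{\ip{\xi}{z}-\Lambda(\xi)}\,d\mu(z).
\]

The use of these tilts in the slicing problem goes back to Klartag
\cite{KlartagPerturbations}. For the entropic reading of \eqref{eq:Ln} used
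below, see Bobkov and Madiman \cite{BobkovMadiman}. Relative entropy is also
used to compare covariance determinants in
\cite[Section~5.1]{GiannopoulosPafis}.

\begin{proposition}\label{prop:tilt}
For every $\xi$ in the interior of $\{\Lambda<\infty\}$,
\[
 N_D\bigl(\nabla^2\Lambda(\xi)\bigr)\leq\Lambda(\xi)
 \qquad\text{and}\qquad
 N_D\bigl([\nabla^2\Lambda(\xi)]^{-1}\bigr)
 \leq\Lambda^*\bigl(\nabla\Lambda(\xi)\bigr).
\]
\end{proposition}

\begin{proof}
Write $\Ent(\nu_1\mid\nu_0)=\int\log(d\nu_1/d\nu_0)\,d\nu_1$ for the relative
entropy. Let $\nu_0,\nu_1$ be probability measures on $\R^n$ with log-concave
densities, and suppose that $\Cov(\nu_0)\succeq D\Cov(\nu_1)$ as quadratic
forms on a subspace $E$ of dimension $r$. We claim that
\begin{equation}\label{eq:entropy}
 r\leq\Ent(\nu_1\mid\nu_0).
\end{equation}
This is clear if $r=0$. Otherwise, let $f_i$ be the density of the orthogonal
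projection of $\nu_i$ onto $E$, which is log-concave by Pr\'ekopa's theorem,
and let $B_i$ be its covariance. The Gaussian law has the largest entropy
among laws with a given covariance. This fact for $f_1$, and \eqref{eq:Ln} for
$f_0$, give
\[
 \int_Ef_1\log f_1\geq-\frac r2\log(2\pi e)-\frac12\log\det B_1,
 \qquad
 \log f_0\leq r\log L_n-\frac12\log\det B_0.
\]
Relative entropy does not increase under projection, and
$\det B_0\geq D^r\det B_1$. Therefore
\[
 \Ent(\nu_1\mid\nu_0)
 \geq\int_Ef_1\log\frac{f_1}{f_0}
 \geq\frac r2\log\frac{D}{2\pi eL_n^2}=r,
\]
which is \eqref{eq:entropy}.

Since $\mu$ has mean zero and $\mu_\xi$ has mean $\nabla\Lambda(\xi)$,
\[
 \Ent(\mu\mid\mu_\xi)=\Lambda(\xi),
 \qquad
 \Ent(\mu_\xi\mid\mu)=\ip{\xi}{\nabla\Lambda(\xi)}-\Lambda(\xi)
 =\Lambda^*\bigl(\nabla\Lambda(\xi)\bigr).
\]
Recall that $\Cov(\mu)=\Id_n$ and $\Cov(\mu_\xi)=\nabla^2\Lambda(\xi)$. The
first assertion is \eqref{eq:entropy} for $(\nu_1,\nu_0)=(\mu,\mu_\xi)$, with
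$E$ spanned by the eigenvectors of $\nabla^2\Lambda(\xi)$ whose eigenvalues
exceed $D$. The second is \eqref{eq:entropy} for
$(\nu_1,\nu_0)=(\mu_\xi,\mu)$ and the eigenvalues below $1/D$.
\end{proof}

\section{The mean-gauge estimate}

\begin{theorem}\label{thm:M}
Every isotropic convex body $K\subset\R^n$, $n\geq2$, satisfies
\[
 \E\norm{G}_K\leq45L_n\sqrt{\log n}.
\]
Consequently, $M(K)\leq C\sqrt{(\log n)/n}$.
\end{theorem}

\begin{proof}
Take $\mu=\mu_K$, so that $\Lambda$ is finite on $\R^n$. Up to an additive
constant, $\Lambda^*$ is the entropic barrier of $K$ studied by Bubeck and
Eldan \cite{BubeckEldan}. We recall why it is a barrier. If $x\in\inte K$,
then $\Lambda(\xi)-\ip{\xi}{x}\to\infty$ as $|\xi|\to\infty$, so
$x=\nabla\Lambda(\xi)$ at the point $\xi$ where this function is minimal. By
the inverse function theorem, $\Lambda^*$ is smooth near $x$ and
$\nabla^2\Lambda^*(x)=[\nabla^2\Lambda(\xi)]^{-1}$. If $x\in\partial K$ and
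$u$ is an outer normal at $x$, then
\[
 \Lambda^*(x)\geq-\log\int_Ke^{t\ip{u}{z-x}}\,d\mu_K(z)
 \longrightarrow\infty
 \qquad(t\to\infty).
\]
By lower semicontinuity, $\Lambda^*$ tends to infinity at $\partial K$.

The second inequality of Proposition~\ref{prop:tilt} is therefore
\eqref{eq:count} for $A=K$ and $U=\Lambda^*$, and
Proposition~\ref{prop:barrier} gives the first assertion. The bound on $M(K)$
follows from \eqref{eq:Gaussian} and $L_n\leq C$.
\end{proof}

\section{The mean-width estimate}

\begin{theorem}\label{thm:Mstar}
Every isotropic convex body $K\subset\R^n$, $n\geq2$, satisfies
\[
 \E h_K(G)\leq45L_n(n+2)\sqrt{\log n}.
\]
Consequently, $M^*(K)\leq C\sqrt{n\log n}$.
\end{theorem}

\begin{proof}
Let $s=\sqrt{(n+1)(n+2)}$, and let $\mu$ be the log-concave probability
measure with density proportional to
\[
 e^{-s\norm{z}_K}=\int_0^\infty e^{-t}\,\mathbf 1_{(t/s)K}(z)\,dt.
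\]
By Fubini's theorem, every homogeneous polynomial $P$ of degree $q$ satisfies
\[
 \int P\,d\mu=\frac{(n+q)!}{n!\,s^q}\int P\,d\mu_K.
\]
The cases $q=1,2$ show that $\mu$ is isotropic.

We check that $\Lambda$ is a barrier for $sK^\circ=\{h_K\leq s\}$. (Up to an
additive constant, it is the universal barrier of Nesterov and Nemirovskii
\cite{NN}.) The function $z\mapsto e^{\ip{\xi}{z}-s\norm{z}_K}$ is integrable
when $h_K(\xi)<s$, because $\ip{\xi}{z}\leq h_K(\xi)\norm{z}_K$. When
$h_K(\xi)=s$, choose $z_0\in K$ with $\ip{\xi}{z_0}=s$. By the triangle
inequality, the same function is non-decreasing along every line in the
direction $z_0$, so its integral is infinite. By lower semicontinuity,
$\Lambda$ tends to infinity at $\partial(sK^\circ)$.

The first inequality of Proposition~\ref{prop:tilt} is therefore
\eqref{eq:count} for $A=sK^\circ$ and $U=\Lambda$.
Proposition~\ref{prop:barrier} gives
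\[
 \E h_K(G)=s\,\E\norm{G}_{sK^\circ}\leq45L_n(n+2)\sqrt{\log n},
\]
and the bound on $M^*(K)$ follows from \eqref{eq:Gaussian} and $L_n\leq C$.
\end{proof}

\begin{remark}[Bodies of volume one]
Suppose that $K$ is centered, $|K|=1$ and $\Cov(\mu_K)=L_K^2\Id_n$. Then
$K/L_K$ is isotropic in our sense, and the two theorems become
\[
 M(K)\leq\frac{C}{L_K}\sqrt{\frac{\log n}{n}},
 \qquad
 M^*(K)\leq CL_K\sqrt{n\log n}.
\]
\end{remark}

\begin{remark}[How much of the slicing theorem is needed]
The bound $L_n\leq C$ was used only in the last sentence of the proof of each
theorem, so \eqref{eq:main} does not depend on it. In particular, the
estimates \eqref{eq:BP} already follow from \eqref{eq:main} and Klartag's
earlier bound $L_n\leq C\sqrt{\log n}$ \cite{KlartagLog}.
\end{remark}

\end{document}
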